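% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\documentstyle{amsppt}
\TagsOnLeft \CenteredTagsOnSplits

\topmatter
\title Jack hook formulae from the first row and the first column
\endtitle
\abstract
The Pieri rule for Jack polynomials puts multiplicities
$\varkappa_\alpha(\lambda,\Lambda)$ on the edges of the Young
graph. Kerov used interlacing sequences to prove two identities
for this graph: Stanley's $\alpha$-hook formula for
$\dim_\alpha\lambda$, and the summation formula
$\sum_\Lambda(c(b)+u)(c(b)+v)\,\varkappa_\alpha(\lambda,\Lambda)\,
\varphi(\Lambda)=(n\alpha+uv)\,\varphi(\lambda)$ which underlies
the $z$-measures with Jack parameter.

We prove both by the same short induction. Each follows from an
identity of degree one in $u$, which need only be checked at two
points. At one point it becomes the identity for the diagram
without its first column, and at the other, the identity for the
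diagram without its first row.
\endabstract
\endtopmatter

\document

\subhead Introduction \endsubhead
This note rests on one remark: {\it when the first column or the
first row of a Young diagram is deleted, the weight of an addable
or removable box loses a single factor, and this factor is a ratio
of two linear functions of the content.} We use it to prove the
two main results of Kerov's paper \cite{8}. For a diagram
$\lambda$ with $n$ boxes, in the notation of Section 1, they are
the $\alpha$-hook formula
$$
\dim_\alpha\lambda = n!\,\alpha^n \prod_{s\in\lambda}
\big((a(s)+1)\alpha+l(s)\big)^{-1},
\tag A
$$
due to Stanley \cite{12}, and the summation formula
$$
\sum_{\Lambda:\,\lambda\nearrow\Lambda} (c(b)+u)(c(b)+v)\,
\varkappa_\alpha(\lambda,\Lambda)\,\varphi(\Lambda)
= (n\alpha+uv)\,\varphi(\lambda),
\tag B
$$
where $b=\Lambda\setminus\lambda$ and $u,v\in\Bbb C$.

If $u$ is the number of rows of $\lambda$, then $c(b)+u$ cancels
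the denominator of the factor just mentioned, and (B) turns into
(B) for the diagram without its first column. The value
$u=-\alpha\lambda_1$ does the same for the first row. Since (B) is
linear in $u$, two values suffice. Formula (A) is obtained in the
same way.

Kerov's proof passes to the corner coordinates of the diagram and
telescopes the hook products block by block. It then recognizes
the results as the coefficients of two partial fraction
expansions, and identifies a term of each expansion at infinity
with the area of the diagram. Lassalle \cite{10} computes all
moments of the same weights from row coordinates and Lagrange
interpolation. Borodin and Olshanski \cite{3} deduce (B) from the
theory of shifted Jack polynomials. The short proofs \cite{1},
\cite{6} of the case $\alpha=1$ of (A) also reduce it to an
identity of rational functions in many variables. Another line of
proofs uses the hook walk \cite{7}, or its weighted and bijective
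versions \cite{4}, \cite{5}, \cite{9}.

The proof of (A) and (B) given here needs no change of
coordinates, telescoping, partial fractions, walk or bijection.
Its only input is the product formula (1.2) for
$\varkappa_\alpha$. This is also the starting point of \cite{8},
and it may be read as the definition of the multiplicities.

The remark on the lost factor is not itself new. It is implicit in
the hook walk, and in the four-term recursion for Macdonald Pieri
coefficients of Bergeron, Bergeron, Garsia, Haiman and Tesler
(\cite{2}, Theorem I.1), which is the closest earlier work known
to me. Dropping either end of a configuration is also the idea of
the Aitken--Neville interpolation scheme. What I have not found in
the literature is the evaluation at two points which closes the
induction.

Section 1 fixes the notation, and Section 2 contains the only
lemma. We prove (A) in Section 3. In Section 4 we prove (B) and
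obtain the central Markov chains of \cite{8}. Section 5 is a
supplement, not used for (A) or (B), in which the same lemma gives
Kerov's expressions for the weights in terms of interlacing
sequences.

\subhead 1. The Young graph with Jack multiplicities \endsubhead
In this Section we attach two weights to every edge of the Young
graph. We fix $\alpha>0$. For a given diagram, (A) and (B) are
identities between rational functions of $\alpha$, so they then
follow for an indeterminate $\alpha$ as well.

The box $s=(i,j)$ in row $i$ and column $j$ has the {\it content}
$c(s)=(j-1)\alpha-(i-1)$. If $s\in\lambda$, its {\it arm} is
$a(s)=\lambda_i-j$, its {\it leg} is $l(s)=\lambda'_j-i$, and its
two {\it hooks} are
$$
h_\lambda(s)=a(s)\alpha+l(s)+1, \qquad
h'_\lambda(s)=(a(s)+1)\alpha+l(s).
$$
We put
$$
\varphi(\lambda)=\prod_{s\in\lambda}\frac1{h_\lambda(s)}, \qquad
\psi(\lambda)=\prod_{s\in\lambda}\frac{\alpha}{h'_\lambda(s)}.
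\tag 1.1
$$

The notation $\lambda\nearrow\Lambda$ means that the diagram
$\Lambda$ consists of $\lambda$ and one more box $b$. We then call
$b$ an {\it addable} box of $\lambda$ and a {\it removable} box of
$\Lambda$. Let $ver$ be the set of boxes above $b$ in its column,
and $hor$ the set of boxes to the left of $b$ in its row. The
coefficients of the Pieri rule
$p_1P_\lambda=\sum\varkappa_\alpha(\lambda,\Lambda)P_\Lambda$ for
Jack polynomials are
$$
\varkappa_\alpha(\lambda,\Lambda)=\prod_{s\in ver}
\frac{h_\Lambda(s)\,h'_\lambda(s)}{h_\lambda(s)\,h'_\Lambda(s)},
\tag 1.2
$$
see \cite{11}, VI.(6.24)(iv) and VI.10. (This is formula (6.2) of
\cite{8}. In the arXiv text the numerator factor $h'_\lambda$ is
misprinted as $h_\lambda$, but the computations there use (1.2).)
The dimensions are defined by $\dim_\alpha\varnothing=1$ and
$$
\dim_\alpha\Lambda=\sum_{\lambda:\,\lambda\nearrow\Lambda}
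\varkappa_\alpha(\lambda,\Lambda)\,\dim_\alpha\lambda.
\tag 1.3
$$

\smallskip\noindent
(1.4) {\bf Definition.}
Let $\lambda\nearrow\Lambda$, and let $x$ be the content of
$b=\Lambda\setminus\lambda$. The {\it up weight} and the {\it down
weight} of this edge are
$$
U_\lambda(x)=\varkappa_\alpha(\lambda,\Lambda)\,
\frac{\varphi(\Lambda)}{\varphi(\lambda)}, \qquad
D_\Lambda(x)=\varkappa_\alpha(\lambda,\Lambda)\,
\frac{\psi(\lambda)}{\psi(\Lambda)}.
$$
We set $U_\lambda(x)=0$ if $\lambda$ has no addable box of content
$x$, and $D_\Lambda(x)=0$ if $\Lambda$ has no removable box of
content $x$.

\smallskip
The notation is unambiguous, because the contents of the addable
boxes of a diagram strictly increase from left to right, and so do
those of the removable boxes.

Adding $b$ changes the hooks only in $ver$ and $hor$, while
$h_\Lambda(b)=1$ and $h'_\Lambda(b)=\alpha$. Hence (1.1) and (1.2)
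give
$$
U_\lambda(x)=\prod_{s\in ver}\frac{h'_\lambda(s)}{h'_\Lambda(s)}
\prod_{s\in hor}\frac{h_\lambda(s)}{h_\Lambda(s)}, \qquad
D_\Lambda(x)=\prod_{s\in ver}\frac{h_\Lambda(s)}{h_\lambda(s)}
\prod_{s\in hor}\frac{h'_\Lambda(s)}{h'_\lambda(s)}.
\tag 1.5
$$

\subhead 2. Deletion of the first column and of the first row
\endsubhead
Here we compare the weights of a diagram with those of two smaller
ones. From now on, for a nonempty diagram $\lambda$, we write $r$
for the number of its rows and $m$ for the number of its columns.
We write $\mu$ for $\lambda$ without its first column, and $\nu$
for $\lambda$ without its first row.

\smallskip\noindent
(2.1) {\bf Lemma.} {\it For every real $x$,}
$$
\align
(x+r)\,U_\lambda(x) &= (x+r-\alpha)\,U_\mu(x-\alpha),
\tag 2.2\\
(x+r-1)\,D_\lambda(x) &= (x+r-1+\alpha)\,D_\mu(x-\alpha),
\tag 2.3\\
(x-m\alpha)\,U_\lambda(x) &= (x-m\alpha+1)\,U_\nu(x+1),
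\tag 2.4\\
(x-(m-1)\alpha)\,D_\lambda(x) &= (x-(m-1)\alpha-1)\,D_\nu(x+1).
\tag 2.5
\endalign
$$

\demo{Proof}
Deleting the first column lowers the contents of the other boxes
by $\alpha$ and preserves their arms and legs. It matches each
addable (removable) box $b=(i,j)$ of $\lambda$, $j>1$, with an
addable (removable) box of $\mu$. The product (1.5) for $b$ loses
only the factor of the box $(i,1)\in hor$. This box has leg $r-i$,
and its arm is $j-2$ without $b$ and $j-1$ with $b$. With
$x=c(b)$, the lost factor is therefore
$$
\frac{x+r-\alpha}{x+r} \quad\text{for } U, \qquad\qquad
\frac{x+r-1+\alpha}{x+r-1} \quad\text{for } D.
$$
This gives (2.2) and (2.3) for the matched boxes.

Two boxes stay unmatched. One is the addable box $(r+1,1)$ of
$\lambda$. The other is the removable box $(r,1)$ of $\lambda$ if
$\lambda_r=1$, and the addable box $(r+1,1)$ of $\mu$ if
$\lambda_r>1$. Their weights $U_\lambda(-r)$, $D_\lambda(1-r)$ and
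$U_\mu(-r)$ enter (2.2) and (2.3) with coefficient zero. So both
sides vanish for all remaining $x$.

Deleting the first row raises the contents by $1$. For $b=(i,j)$
with $i>1$, the product (1.5) loses the factor of $(1,j)\in ver$.
This box has arm $m-j$, and its leg is $i-2$ without $b$ and $i-1$
with $b$. The lost factor is
$$
\frac{m\alpha-x-1}{m\alpha-x} \quad\text{for } U, \qquad\qquad
\frac{(m-1)\alpha-x+1}{(m-1)\alpha-x} \quad\text{for } D.
$$
The unmatched boxes are the addable box $(1,m+1)$ of $\lambda$,
and either the removable box $(1,m)$ of $\lambda$ or the addable
box $(1,m+1)$ of $\nu$. Their weights enter (2.4) and (2.5) with
coefficient zero.
\qed\enddemo

\subhead 3. Co-transition probabilities and the $\alpha$-hook
formula \endsubhead
Formula (A) amounts to $\sum_x D_\lambda(x)=|\lambda|$. To make
the induction work, we prove this together with the formula for
the first moment of the down weights (which is also known, see
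\cite{10}).

\smallskip\noindent
(3.1) {\bf Theorem.} {\it For every diagram $\lambda$ and every
$u\in\Bbb C$,}
$$
\sum_x (x+u)\,D_\lambda(x)=\sum_{s\in\lambda}\big(2c(s)+u\big).
\tag 3.2
$$

\demo{Proof}
Let $G_\lambda(u)$ be the left side minus the right side. It is a
polynomial of degree at most one. We show that it vanishes by
induction on $|\lambda|$. For the empty diagram both sides are
$0$, and for a single box both are $u$.

Let $|\lambda|\ge2$. Then
$$
G_\lambda(r-1)=G_\mu(r-1+2\alpha), \qquad
G_\lambda(-(m-1)\alpha)=G_\nu(-(m-1)\alpha-2).
$$
Indeed, the left side of (3.2) obeys these two relations by (2.3)
and (2.5), summed over $x$. The right side obeys them because
$2c(s)+r-1$ sums to zero over the first column, and
$2c(s)-(m-1)\alpha$ sums to zero over the first row.

By induction $G_\mu=G_\nu=0$, so $G_\lambda$ vanishes at $r-1$ and
at $-(m-1)\alpha$. These points are distinct, since $r>1$ or
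$m>1$. Hence $G_\lambda=0$.
\qed\enddemo

\smallskip\noindent
(3.3) {\bf Corollary} (Stanley \cite{12}; \cite{8}, Corollary
6.10). {\it Formula} (A) {\it holds, that is,
$\dim_\alpha\lambda=|\lambda|!\,\psi(\lambda)$.}

\demo{Proof}
For a diagram $\Lambda$ with $n\ge1$ boxes, the coefficient of $u$
in (3.2) gives
$$
\sum_{\lambda:\,\lambda\nearrow\Lambda}
\varkappa_\alpha(\lambda,\Lambda)\,\psi(\lambda)=n\,\psi(\Lambda).
$$
Thus the function $|\lambda|!\,\psi(\lambda)$ satisfies (1.3), and
it equals $1$ at the empty diagram.
\qed\enddemo

In particular, if $x$ is the content of $\Lambda\setminus\lambda$,
the {\it co-transition probability} from $\Lambda$ to $\lambda$ is
$$
\frac{\varkappa_\alpha(\lambda,\Lambda)\,\dim_\alpha\lambda}
{\dim_\alpha\Lambda}=\frac{D_\Lambda(x)}{|\Lambda|}.
\tag 3.4
$$

\subhead 4. The summation formula and central Markov chains
\endsubhead
We now treat the up weights. By Definition 1.4, the next statement
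is (B) divided by $\varphi(\lambda)$.

\smallskip\noindent
(4.1) {\bf Theorem} (Kerov \cite{8}). {\it For every diagram
$\lambda$ with $n$ boxes and all $u,v\in\Bbb C$,}
$$
\sum_x (x+u)(x+v)\,U_\lambda(x)=n\alpha+uv.
\tag 4.2
$$

\demo{Proof}
Let $F_\lambda(u,v)$ be the left side. We have
$F_\varnothing(u,v)=uv$. For $n\ge1$, multiply (2.2) and (2.4) by
$x+v$ and sum over $x$. By induction on $n$,
$$
\align
F_\lambda(r,v) &= F_\mu(r,v+\alpha)
=(n-r)\alpha+r(v+\alpha)=n\alpha+rv,\\
F_\lambda(-m\alpha,v) &= F_\nu(-m\alpha,v-1)
=(n-m)\alpha-m\alpha(v-1)=n\alpha-m\alpha v.
\endalign
$$
The two sides of (4.2) have degree at most one in $u$, and they
agree at $u=r>0$ and at $u=-m\alpha<0$. So they are equal.
\qed\enddemo

This completes the proof of (A) and (B).

Consider a Markov chain that starts at $\varnothing$ and adds one
box at each step. It is called {\it central} if, given that it
visits $\Lambda$, its previous state is $\lambda$ with the
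probability (3.4).

\smallskip\noindent
(4.3) {\bf Corollary} (\cite{8}, Theorem 7.5 and Corollary 7.7).
{\it The numbers $U_\lambda(x)$ are the transition probabilities
of a central Markov chain. So are the numbers
$$
\frac{(x+u)(x+v)}{|\lambda|\alpha+uv}\;U_\lambda(x),
$$
whenever they are all defined and nonnegative, for instance if
$v=\bar u\ne0$.}

\demo{Proof}
The numbers $U_\lambda(x)$ are nonnegative, and the coefficient of
$uv$ in (4.2) shows that their sum is $1$. The second family sums
to $1$ by (4.2) itself.

In either chain, the probability of a path from $\varnothing$ to
$\Lambda$ is the product of its edge multiplicities times a number
$\Phi(\Lambda)$. This number is, respectively,
$$
\varphi(\Lambda) \qquad\text{or}\qquad \varphi(\Lambda)\,
\frac{\prod_{s\in\Lambda}(c(s)+u)(c(s)+v)}
{\prod_{k=0}^{|\Lambda|-1}(k\alpha+uv)}.
$$
By (1.3), the chain visits $\Lambda$ with probability
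$\Phi(\Lambda)\dim_\alpha\Lambda$, and it uses the edge
$\lambda\nearrow\Lambda$ with probability
$\Phi(\Lambda)\,\varkappa_\alpha(\lambda,\Lambda)\dim_\alpha\lambda$.
The ratio is (3.4).
\qed\enddemo

\subhead 5. The weights in terms of interlacing sequences
\endsubhead
Kerov's argument passes through explicit formulae for the weights,
Theorem 6.7 and Lemma 7.2 of \cite{8}. We did not need them, but
they are of independent interest and also follow from Lemma 2.1.

Let $x_1<\dots<x_d$ be the contents of the addable boxes of
$\lambda$. Let $y_1<\dots<y_{d-1}$ be the numbers $c(b)+\alpha-1$
for its removable boxes $b$. These are the interlacing sequences
of the anisotropic diagram in \cite{8}. Put
$$
R_\lambda(z)=\frac{(z-y_1)\cdots(z-y_{d-1})}{(z-x_1)\cdots(z-x_d)}.
$$

\smallskip\noindent
(5.1) {\bf Corollary.} {\it For every diagram $\lambda$ and every
real $x$,}
$$
U_\lambda(x)=\operatorname{Res}_{z=x}R_\lambda(z), \qquad
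D_\lambda(x)=-\frac1\alpha\,
\operatorname{Res}_{z=x+\alpha-1}\frac1{R_\lambda(z)}.
\tag 5.2
$$

\demo{Proof}
Subtract (2.4) from (2.2), and (2.5) from (2.3). This expresses
$(r+m\alpha)\,U_\lambda$ and $(r-1+(m-1)\alpha)\,D_\lambda$
through the weights of $\mu$ and $\nu$. So (2.2)--(2.5) determine
all the weights from $U_\varnothing$, $D_\varnothing$ and
$D_{(1)}$. For these three, (5.2) holds because
$R_\varnothing(z)=1/z$ and
$1/R_{(1)}(z)=(z+1)(z-\alpha)/(z-\alpha+1)$.

It remains to see that the right sides of (5.2) satisfy
(2.2)--(2.5). The boxes matched in the proof of Lemma 2.1
contribute equal factors to $R_\lambda(z)$ and $R_\mu(z-\alpha)$,
and likewise to $R_\lambda(z)$ and $R_\nu(z+1)$. Taking account of
the two unmatched boxes listed there in each case, we get
$$
\align
(z+r)\,R_\lambda(z) &= (z+r-\alpha)\,R_\mu(z-\alpha),\\
(z-m\alpha)\,R_\lambda(z) &= (z-m\alpha+1)\,R_\nu(z+1).
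\endalign
$$
All poles are simple, and the residues at $z=x$ give (2.2) and
(2.4). The same equations can be written as
$$
\frac{z+r-\alpha}{R_\lambda(z)}=\frac{z+r}{R_\mu(z-\alpha)},
\qquad
\frac{z-m\alpha+1}{R_\lambda(z)}=\frac{z-m\alpha}{R_\nu(z+1)}.
$$
The poles are again simple, and the residues at $z=x+\alpha-1$
give (2.3) and (2.5).
\qed\enddemo

Written out at $x=x_k$, the first formula of (5.2) is formula
(7.4) of \cite{8}. The second, taken at $x+\alpha-1=y_k$ and
combined with (3.4), is formula (6.8) of \cite{8}.

\Refs
\widestnumber\key{12}

\ref\key 1 \by J.~Bandlow
\paper An elementary proof of the hook formula
\jour Electron. J. Combin. \vol 15 \yr 2008 \pages R45 \endref

\ref\key 2 \by F.~Bergeron, N.~Bergeron, A.~M.~Garsia, M.~Haiman
and G.~Tesler
\paper Lattice diagram polynomials and extended Pieri rules
\jour Adv. Math. \vol 142 \yr 1999
\finalinfo arXiv:math/9809126 \endref

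\ref\key 3 \by A.~Borodin and G.~Olshanski
\paper Harmonic functions on multiplicative graphs and
interpolation polynomials
\jour Electron. J. Combin. \vol 7 \yr 2000 \pages R28 \endref

\ref\key 4 \by I.~Ciocan-Fontanine, M.~Konvalinka and I.~Pak
\paper The weighted hook length formula
\paperinfo arXiv:1006.0043 \endref

\ref\key 5 \by A.~M.~Garsia and M.~Haiman
\paper A random $q,t$-hook walk and a sum of Pieri coefficients
\jour J. Combin. Theory Ser. A \vol 82 \yr 1998 \pages 74--111
\endref

\ref\key 6 \by K.~Glass and C.-K.~Ng
\paper A simple proof of the hook length formula
\jour Amer. Math. Monthly \vol 111 \yr 2004 \pages 700--704 \endref

\ref\key 7 \by C.~Greene, A.~Nijenhuis and H.~S.~Wilf
\paper A probabilistic proof of a formula for the number of Young
tableaux of a given shape
\jour Adv. Math. \vol 31 \yr 1979 \pages 104--109 \endref

\ref\key 8 \by S.~Kerov
\paper Anisotropic Young diagrams and Jack symmetric functions
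\paperinfo arXiv:math/9712267 \endref

\ref\key 9 \by M.~Konvalinka
\paper The weighted hook-length formula II: Complementary formulas
\paperinfo arXiv:1006.1865 \endref

\ref\key 10 \by M.~Lassalle
\paper Jack polynomials and some identities for partitions
\paperinfo arXiv:math/0306222 \endref

\ref\key 11 \by I.~G.~Macdonald
\book Symmetric Functions and Hall Polynomials
\bookinfo 2nd edition \publ Oxford University Press \yr 1995
\endref

\ref\key 12 \by R.~P.~Stanley
\paper Some combinatorial properties of Jack symmetric functions
\jour Adv. Math. \vol 77 \yr 1989 \pages 76--115 \endref

\endRefs
\enddocument
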